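\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{enumitem} \setlist{nosep}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter\def\subsection{\@startsection{subsection}{2}\z@{.7\linespacing\@plus\linespacing}
    {.5\linespacing}{\normalfont\scshape\centering}}\makeatother

\newcommand*{\C}{\mathcal C}
\newcommand*{\K}{\mathcal K}
\newcommand*{\s}{\mathfrak S}
\newcommand*{\gp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand*{\heading}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\DeclareMathOperator{\dist}{\mathsf d}
\DeclareMathOperator{\mcg}{MCG}
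\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof that mapping class groups are quasicubical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Petyt's theorem that mapping class groups, and more generally colourable hierarchically hyperbolic groups, are quasimedian quasiisometric to finite-dimensional CAT(0) cube complexes. We draw the walls directly in the group, without using projection complexes, Gromov boundaries, or hierarchy paths.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Mapping class groups and CAT(0) cube complexes share much of their large-scale geometry. Both carry coarse medians \cite{BM,Bow13}, both can be studied through projections to hyperbolic spaces \cite{MM2,BHS1}, and the hull of a finite set of mapping classes can be modelled on a finite cube complex \cite{BHSq,Bow18}. Petyt showed that a single cube complex models the whole group.

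\begin{mthm}[\cite{Pet}] \label{thm:mcg}
Let $S$ be a closed, oriented surface with a finite set of marked points. Then $\mcg(S)$ is quasiisometric to a finite-dimensional CAT(0) cube complex, by a map that is quasimedian.
\end{mthm}

Here \emph{quasimedian} means that the Behrstock--Minsky centroid of any three mapping classes is sent uniformly close to the median of their images. The purpose of this article is to give a short proof of Theorem~\ref{thm:mcg}. The same argument gives the more general results of \cite{Pet}.

\begin{mthm}[\cite{Pet}] \label{thm:hhg}
Every colourable hierarchically hyperbolic group is quasimedian quasiisometric to a finite-dimensional CAT(0) cube complex.
\end{mthm}

\begin{mthm}[\cite{Pet}] \label{thm:other}
The conclusion of Theorem~\ref{thm:hhg} also holds for geodesic hyperbolic spaces of finite asymptotic dimension, and for the Teichm\"uller and Weil--Petersson metrics on Teichm\"uller space.
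\end{mthm}

There are two proofs of Theorem~\ref{thm:mcg} in \cite{Pet}, and both rest on the projection complexes of Bestvina--Bromberg--Fujiwara. One starts from the action of a finite-index subgroup on a product of quasitrees \cite{BBF21}, and follows hierarchy paths through each factor. The other embeds $\mcg(S)$ in a product of quasitrees of curve graphs \cite{BBF15}, which is a quasimedian map by work of Hagen--Petyt \cite{HP}. It then embeds each factor in a product of trees, using the hyperbolic cone on its boundary \cite{BDS}. Both proofs end with a theorem of Bowditch and Fioravanti on approximate median subalgebras \cite{Bow18,Fio}. The earlier embedding of $\mcg(S)$ in a product of trees by Hume \cite{Hum}, and its simplification by Nairne \cite{Nai}, also go through projection complexes.

None of those embeddings is used here, and nor is the theorem on subalgebras. We need only Sageev's construction and five standard facts about curve graphs and subsurface projections. These are listed in Definition~\ref{def:system}, and all of them also underlie the second proof in \cite{Pet}. Of the Masur--Minsky distance formula we use just one qualitative consequence: mapping classes that are close in every curve graph are close.

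\heading{Outline of the proof}

Fix a basepoint $o\in\mcg(S)$. In each curve graph, take a widely spaced sequence of spheres centred on the projection of $o$, and cut them into pieces of bounded size. Each piece casts a shadow in $\mcg(S)$, made up of the mapping classes that project behind it. We record the shadow by a Lipschitz function, called a \emph{bump}.

The bumps can be finitely coloured so that, when two of the same colour overlap, one is nearly constant on the support of the other (Lemma~\ref{lem:flat}). Within one curve graph this is hyperbolicity, and between two curve graphs it is the Behrstock inequality. Now let each shadow absorb the clusters of deeper shadows of its colour that it touches. A short induction shows that this barely changes it (Lemma~\ref{lem:cluster}), and afterwards any two shadows of the same colour are nested or disjoint. These are our walls, and the cube complex is their dual.

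Several ingredients are borrowed. Producing nested sets by absorbing smaller ones is a standard device of dimension theory, used to build trees by Lang--Schlichenmaier and Buyalo \cite{LS,Buy}; see also \cite{BDS}. The idea of colouring subsurfaces so that the Behrstock inequality holds within each colour is from \cite{BBF15}. Walls are pulled back from curve graphs, for hulls of finite sets, in \cite{BHSq}. Our proof of coarse surjectivity is an easy case of the bounded generation of median subalgebras in \cite{Bow18,Fio}, by a majority argument that goes back to Baker--Pixley \cite{BP}. The new point is that the absorption can be done once, in the group itself, for all curve graphs at the same time. The control on medians then comes with almost no further work.

\section{Preliminaries} \label{sec:prelim}

\subsection{Hyperbolic spaces}

The Gromov product is $\gp xyw=\frac12(\dist(w,x)+\dist(w,y)-\dist(x,y))$. It is 1--Lipschitz in each variable, and lies between $0$ and $\min\{\dist(w,x),\dist(w,y)\}$. A geodesic space is \emph{$E$--hyperbolic} if all $w,x,y,z$ satisfy
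\[
\gp xzw\ge\min\{\gp xyw,\gp yzw\}-E.
\]

\begin{lemma} \label{lem:between}
Suppose that $\gp xym\le E$ in an $E$--hyperbolic space. For all points $o$ and $p$,
\[
\min\{\gp xpo,\gp ypo\}-2E\ \le\ \gp mpo\ \le\ \max\{\gp xpo,\gp ypo\}+2E.
\]
\end{lemma}

\begin{proof}
By hyperbolicity, after swapping $x$ and $y$ if necessary, we have $\gp xom\le2E$. That is, $\dist(o,x)\ge\dist(o,m)+\dist(m,x)-4E$. Together with $\dist(x,p)\le\dist(m,x)+\dist(m,p)$, this gives $\gp xpo\ge\gp mpo-2E$, which proves the upper bound. The lower bound is the upper bound with $o$ and $p$ exchanged, because $\gp zpo=\dist(o,p)-\gp zop$ for every $z$.
\end{proof}

\subsection{Projections and the mapping class group} \label{subsec:system}

Let $X$ be the vertex set of a connected graph, with its path metric $\dist$. Given a map $\pi_U$ from $X$ to a metric space $\C U$, we write $\dist_U$ for the metric of $\C U$, and omit $\pi_U$ from distances and Gromov products taken in $\C U$.

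\begin{definition} \label{def:system}
A \emph{coloured projection system} on $X$ consists of geodesic spaces $\C U$ and maps $\pi_U:X\to\C U$, indexed by a set $\s$, and a map $\mu:X^3\to X$, such that the following hold for some $E>0$ and some integers $n\ge0$ and $\chi\ge1$.
\begin{enumerate}[label=(S\arabic*)]
\item \label{s:hyp} Each $\C U$ is $E$--hyperbolic, and $\dist_U(x,y)\le E$ whenever $x,y\in X$ are adjacent.
\item \label{s:asdim} The $\C U$ have asymptotic dimension at most $n$, uniformly. That is, for each $R$ there exists $D$ such that every $\C U$ can be partitioned into \emph{tiles} of diameter at most $D$, coloured with $n+1$ colours, with distinct tiles of the same colour at least $R$ apart.
\item \label{s:behr} The set $\s$ is coloured with $\chi$ colours. If $U\ne V$ have the same colour, then there are points $\rho^V_U\in\C U$ and $\rho^U_V\in\C V$ such that
\[
\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\le E \quad\text{for all }x\in X.
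\]
\item \label{s:unique} For each $r$ there exists $\theta$ such that if $\dist_U(x,y)\le r$ for all $U\in\s$, then $\dist(x,y)\le\theta$.
\item \label{s:median} Say that $m\in X$ is \emph{between} $x$ and $y$ if $\gp xym\le E$ in every $\C U$. Then $\mu(x_1,x_2,x_3)$ is between $x_i$ and $x_j$ whenever $i\ne j$.
\end{enumerate}
\end{definition}

Let $S$ have genus $g$ and $p$ marked points, with $3g+p\ge5$, and let $X=\mcg(S)$, with a word metric. Let $\s$ be the set of isotopy classes of connected essential subsurfaces other than pairs of pants, including annuli and $S$ itself, and let $\C U$ be the curve graph of $U$. Fix a marking of $S$, and let $\pi_U(x)$ be any vertex in the subsurface projection of its $x$--translate. These data form a coloured projection system, by the following published results.
\begin{itemize}
\item[\ref{s:hyp}] Curve graphs are hyperbolic \cite{MM1}, and subsurface projections are uniformly coarsely Lipschitz \cite[\S2]{MM2}. The $\C U$ fall into finitely many isometry types.
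\item[\ref{s:asdim}] Each of these types has finite asymptotic dimension, by Bell--Fujiwara \cite{BF}. (Annular curve graphs are quasilines, and Farey graphs are quasitrees.)
\item[\ref{s:behr}] There is a finite colouring of $\s$ in which distinct subsurfaces of the same colour overlap \cite[Prop.~5.8]{BBF15}. This is a topological statement, independent of projection complexes. With $\rho^V_U$ a point in the projection of $\partial V$ to $\C U$, the inequality is Behrstock's \cite[Thm~4.3]{Beh}.
\item[\ref{s:unique}] This follows from \cite[Thm~6.12]{MM2}. A direct proof is given in \cite[\S11]{BHS2}.
\item[\ref{s:median}] Take $\mu$ to be the centroid of Behrstock--Minsky \cite{BM}. In each $\C U$, it projects uniformly close to all three sides of a geodesic triangle with vertices $\pi_U(x_i)$.
\end{itemize}
If $3g+p\le4$, then $\mcg(S)$ is finite or virtually free. In that case we get a system with $|\s|=1$ by taking $\C U$ to be a Cayley graph, which is a quasitree, and $\mu$ to be the coarse centre of a triangle.

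\subsection{Sageev's construction} \label{subsec:sageev}

A \emph{wall} is a partition of $X$ into two nonempty \emph{halfspaces}. Two walls \emph{cross} if each halfspace of one meets each halfspace of the other. Suppose that we have a set of walls such that any two points are separated by finitely many of them. An \emph{orientation} chooses one halfspace of each wall, in such a way that any two chosen halfspaces meet. For $x\in X$, let $\phi(x)$ be the orientation that chooses the halfspaces containing $x$.

By \cite{Sag,Nic,CN}, the orientations that differ from some $\phi(x)$ on finitely many walls are the vertices of a CAT(0) cube complex $Q$, called the \emph{dual}. The combinatorial distance $\dist_Q$ between two vertices is the number of walls on which they differ. The median $\mu_Q$ is given by majority vote on each wall, so it is 1--Lipschitz in each variable. If no $\kappa+1$ walls pairwise cross, then $\dim Q\le\kappa$. In that case, $Q$ with its CAT(0) metric is quasiisometric to its vertex set with the metric $\dist_Q$, and we work with the latter.

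\section{Proof using shadows} \label{sec:proof}

By Section~\ref{subsec:system}, Theorem~\ref{thm:mcg} is a special case of the following.

\begin{theorem} \label{thm:main}
Suppose that $X$ has a coloured projection system, and let $\kappa=\chi(n+1)$. There is a CAT(0) cube complex $Q$ of dimension at most $\kappa$ and a quasiisometry $\phi:X\to Q$ such that, for all $x,y,z\in X$,
\begin{equation} \label{eq:qm}
\dist_Q\big(\phi\mu(x,y,z),\ \mu_Q(\phi x,\phi y,\phi z)\big)\le9\kappa.
\end{equation}
\end{theorem}

We first deduce this from the existence of suitable walls, which we then construct in Section~\ref{subsec:walls}.

\begin{proposition} \label{prop:walls}
There is a set of walls in $X$, coloured with $\kappa$ colours, such that the following hold.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item \label{w:nested} Walls of the same colour do not cross.
\item \label{w:lip} At most $2\kappa$ walls separate any two adjacent points.
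\item \label{w:median} If $m$ is between $x$ and $y$, then at most $3\kappa$ walls separate $m$ from both $x$ and $y$.
\item \label{w:proper} For each $\ell$ there exists $r$ such that if at most $\ell$ walls separate $x$ from $y$, then $\dist_U(x,y)\le r$ for all $U\in\s$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X$ is connected, \ref{w:lip} shows that the dual $Q$ is defined and that $\phi:X\to Q$ is $2\kappa$--Lipschitz. By \ref{w:nested}, we have $\dim Q\le\kappa$. Any wall on which the two vertices in \eqref{eq:qm} differ separates $\mu(x,y,z)$ from two of $x,y,z$. Thus \eqref{eq:qm} follows from \ref{s:median} and \ref{w:median}.

\smallskip
\emph{The map $\phi$ is coarsely onto.} Let $M_0=\phi(X)$, and let $M_{j+1}=\mu_Q(M_j,M_j,M_j)$, which contains $M_j$. By \eqref{eq:qm}, the set $M_j$ lies in the $r_j$--neighbourhood of $M_0$, where $r_0=0$ and $r_{j+1}=3r_j+9\kappa$. It therefore suffices to show that every vertex $q$ of $Q$ lies in $M_{2\kappa+1}$.

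Given at most $j+2$ halfspaces chosen by $q$, some vertex in $M_j$ chooses them all. For $j=0$, this is the definition of an orientation. Given $j+3$ of them, omit the first, the second, and the third in turn. Induction provides three vertices in $M_j$, and their median chooses all $j+3$.

For a vertex $a$, consider the finitely many halfspaces that are chosen by $q$ but not by $a$. Any two of them meet, and so do their complements. By \ref{w:nested}, those of any one colour are therefore totally ordered by inclusion. Let $\mathcal H(a)$ consist of the smallest one of each colour that occurs, so that $|\mathcal H(a)|\le\kappa$. A vertex that chooses every member of $\mathcal H(a)$ agrees with $q$ wherever $a$ does not.

Take any $a\in M_0$. Take $b\in M_{2\kappa}$ choosing every member of $\mathcal H(a)$, and $c\in M_{2\kappa}$ choosing every member of $\mathcal H(a)\cup\mathcal H(b)$. On each wall, at most one of $a,b,c$ disagrees with $q$. Hence $q=\mu_Q(a,b,c)\in M_{2\kappa+1}$.

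\smallskip
\emph{The map $\phi$ is a quasiisometry.} Write $s=r_{2\kappa+1}$. By \ref{w:proper} and \ref{s:unique}, there exists $\theta$ such that $\dist(x,y)\le\theta$ whenever $\dist_Q(\phi x,\phi y)\le2s+1$. Given any $x,y\in X$, take an edge-geodesic from $\phi x$ to $\phi y$, and approximate each of its interior vertices to within $s$ by a point of $\phi(X)$. This shows that $\dist(x,y)\le\theta\dist_Q(\phi x,\phi y)+\theta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:walls}} \label{subsec:walls}

After rescaling all the $\C U$ by the same factor, we may assume that $E=\frac14$. Fix tiles as in \ref{s:asdim} with $R=13$, let $D$ be the bound on their diameters, and put $N=D+7$. Fix a basepoint $o\in X$.

\heading{Bumps}

Let $U\in\s$, let $T$ be a tile of $\C U$, and let $k\ge1$ be an integer such that the set $P=\{p\in T:\dist_U(o,p)=kN\}$ is nonempty. Taking Gromov products in $\C U$, define functions $X\to[0,6]$ by
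\[
u_p(x)=\max\{0,\ \gp xpo-kN+6\}\quad\text{for }p\in P, \qquad\qquad u=\sup_{p\in P}u_p.
\]
Thus $u(x)$ is large when the geodesic in $\C U$ from $o$ to $x$ passes close to $P$. If $u$ takes some value greater than $5$, then we call it a \emph{bump}, with \emph{domain} $U$ and \emph{level} $k$. Bumps arising from different triples $(U,T,k)$ are regarded as distinct. The \emph{colour} of $u$ is the pair formed by the colours of $U$ and $T$, so there are $\kappa$ colours. We write $\supp u=\{u>0\}$.

\begin{lemma} \label{lem:bump}
Let $u$ be a bump with domain $U$ and level $k$.
\begin{enumerate}
\item We have $u(o)=0$, and $|u(x)-u(y)|\le1$ whenever $x$ and $y$ are adjacent.
\item If $m$ is between $x$ and $y$, then $u(m)\le\max\{u(x),u(y)\}+1$.
\item If $x,y\in\supp u$, then $\dist_U(o,x)>1$, and $\gp xyo\ge(k-1)N$ in $\C U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements hold for each $u_p$, by \ref{s:hyp} and Lemma~\ref{lem:between}, and they pass to the supremum. For the third, take $p,p'\in P$ with $\gp xpo$ and $\gp y{p'}o$ greater than $kN-6$. Then $\dist_U(o,x)>kN-6\ge1$. Since $\gp p{p'}o\ge kN-\frac D2$, applying hyperbolicity twice gives $\gp xyo\ge kN-\max\{6,\frac D2\}-\frac12\ge(k-1)N$.
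\end{proof}

Say that a bump $u$ is \emph{flat on} a bump $v$ if $u(m)\ge u(x)-1$ whenever $x,y\in\supp v$ and $m$ is between $x$ and $y$. As we may take $m=y$, this implies that $u$ varies by at most $1$ on $\supp v$.

\begin{lemma} \label{lem:flat}
If $u$ and $v$ are distinct bumps of the same colour whose supports meet, then one of them is flat on the other.
\end{lemma}

\begin{proof}
We show that, perhaps after swapping $u$ and $v$, each $u_p$ varies by at most $\frac12$ on $\supp v$. This is enough. Indeed, if $x,y\in\supp v$ and $m$ is between them, then Lemma~\ref{lem:between} gives $u_p(m)\ge\min\{u_p(x),u_p(y)\}-\frac12\ge u_p(x)-1$, and we take the supremum over $p$.

Let $u$ and $v$ have domains $U$ and $V$, and levels $k$ and $l$.

Suppose that $U\ne V$. Applying \ref{s:behr} to $o$, we may assume that $\dist_V(o,\rho^U_V)\le\frac14$. Every $x\in\supp v$ has $\dist_V(o,x)>1$, so $\dist_V(x,\rho^U_V)>\frac14$, and hence $\dist_U(x,\rho^V_U)\le\frac14$. Thus $\pi_U(\supp v)$ has diameter at most $\frac12$, and the claim follows.

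Suppose that $U=V$ and $k\ne l$, say $k<l$. If $x,y\in\supp v$, then Lemma~\ref{lem:bump}(3) gives $\gp xyo\ge kN\ge\gp xpo$. Hyperbolicity then gives $\gp ypo\ge\gp xpo-\frac14$, and the claim follows by symmetry in $x$ and $y$.

Finally, the case $U=V$ and $k=l$ does not occur. If it did, then a point $x$ of both supports would give points $p$ and $p'$, in distinct tiles of the same colour and at distance $kN$ from $\pi_U(o)$, with $\gp xpo$ and $\gp x{p'}o$ greater than $kN-6$. But then $\gp p{p'}o>kN-6-\frac14$, so $\dist_U(p,p')<13$.
\end{proof}

\heading{From bumps to nested sets}

The \emph{depth} of a bump $u$ is $\dist(o,\supp u)$, measured in $X$. Say that $v$ \emph{follows} $u$ if they are distinct bumps of the same colour and the depth of $v$ is at least that of $u$. Depth decides which alternative holds in Lemma~\ref{lem:flat}.

\begin{lemma} \label{lem:order}
If $v$ follows $u$, and some $x\in X$ has $u(x)>0$ and $v(x)>2$, then $u$ is flat on $v$.
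\end{lemma}

\begin{proof}
If not, then $v$ is flat on $u$, so $v>1$ on $\supp u$. Let $y$ be a point of $\supp u$ closest to $o$. Since $y\ne o$, it has a neighbour that is closer to $o$, and this neighbour lies in $\supp v$ by Lemma~\ref{lem:bump}(1). Thus $v$ has smaller depth than $u$, a contradiction.
\end{proof}

The \emph{core} of a bump $v$ is the set $\{v>3\}$. A \emph{cluster} is a finite, nonempty set $\K$ of bumps that becomes a connected graph when we join two bumps whenever their cores meet. Write $Z(\K)$ for the union of these cores. We say that $\K$ follows $u$ if all of its members do. The next lemma is the key step: it says that errors do not accumulate along a cluster.

\begin{lemma} \label{lem:cluster}
Let $\K$ be a cluster that follows $u$. If $x\in Z(\K)$ has $u(x)>0$, then $u\ge u(x)-1$ on $Z(\K)$.
\end{lemma}

\begin{proof}
We induct on $|\K|$, for all $u$ at once. Let $v\in\K$ have least depth. Each component $\K'$ of $\K\smallsetminus\{v\}$ is a smaller cluster that follows $v$, and $Z(\K')$ contains a point where $v>3$. By induction, $v>2$ on $Z(\K')$. Hence $v>2$ on the whole of $Z(\K)$, and in particular at $x$. By Lemma~\ref{lem:order}, $u$ is flat on $v$. Since $Z(\K)\subset\supp v$, we are done.
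\end{proof}

For each bump $u$, define
\[
H_u\ =\ \{u>5\}\ \cup\ \bigcup\big\{Z(\K)\ :\ \K\text{ is a cluster that follows }u,\text{ and }Z(\K)\text{ meets }\{u>5\}\big\}.
\]
Lemma~\ref{lem:cluster} shows that
\begin{equation} \label{eq:sandwich}
\{u>5\}\subset H_u\subset\{u>4\}.
\end{equation}

\begin{lemma} \label{lem:nest}
If $v$ follows $u$ and $H_v$ meets $H_u$, then $\{v>3\}\subset H_u$ and $u$ is flat on $v$.
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, the core of $v$ meets $H_u$. It therefore meets either $\{u>5\}$ or one of the sets $Z(\K)$ in the definition of $H_u$. Accordingly, either $\{v\}$ or $\K\cup\{v\}$ is one of the clusters in that definition, so $\{v>3\}\subset H_u$. Flatness follows from Lemma~\ref{lem:order}, applied to a point of $H_u\cap H_v$.
\end{proof}

\heading{Conclusion of the proof of Proposition~\ref{prop:walls}}

By \eqref{eq:sandwich}, each $H_u$ is nonempty and does not contain $o$. Our walls are the partitions $\{H_u,X\smallsetminus H_u\}$. Give each wall the colour of one of the bumps that define it.

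\smallskip
\ref{w:nested}. Of two distinct bumps of the same colour, one follows the other. By Lemma~\ref{lem:nest} and \eqref{eq:sandwich}, the corresponding sets are nested or disjoint.

\smallskip
\ref{w:lip}. Let $x$ and $y$ be adjacent. In each colour, at most one bump $u$ has $x\in H_u$ and $y\notin H_u$. Indeed, suppose that $u$ and $v$ both do, where $v$ follows $u$. Then $v(x)>4$, so $v(y)>3$, and Lemma~\ref{lem:nest} gives $y\in H_u$, a contradiction. The same holds with $x$ and $y$ exchanged, which proves \ref{w:lip}.

As $X$ is connected, every wall separates some pair of adjacent points. The above therefore also shows that each wall is defined by at most $\kappa$ bumps.

\smallskip
\ref{w:median}. Let $m$ be between $x$ and $y$, and fix a colour. At most one bump $u$ of this colour has $m\in H_u$ and $x,y\notin H_u$. Indeed, suppose that $u$ and $v$ both do, where $v$ follows $u$. Then $v(m)>4$, so by Lemma~\ref{lem:bump}(2), one of $x$ and $y$ lies in $\{v>3\}\subset H_u$, a contradiction.

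At most two bumps $u$ of this colour have $x,y\in H_u$ and $m\notin H_u$. Indeed, suppose that $u$, $v$, and $w$ all do, where $v$ follows $u$ and $w$ follows $v$. By Lemma~\ref{lem:nest}, $v$ is flat on $w$. Since $x,y\in\supp w$, we get $v(m)\ge v(x)-1>3$. Thus $m\in\{v>3\}\subset H_u$, a contradiction.

\smallskip
\ref{w:proper}. Suppose that at most $\ell$ walls separate $x$ from $y$. Let $U\in\s$, and write $t=\gp xyo$ for the Gromov product in $\C U$. After swapping $x$ and $y$ if necessary, we have $\dist_U(o,x)-t\ge\frac12\dist_U(x,y)$. There are therefore at least $\frac1{2N}\dist_U(x,y)-2$ integers $k$ with
\[
t+N<kN\le\dist_U(o,x).
\]
For each such $k$, let $p$ be the point at distance $kN$ along a geodesic from $\pi_U(o)$ to $\pi_U(x)$. The tile containing $p$ defines a bump $u$ of level $k$ with $u(x)=6$, so $x\in H_u$. On the other hand, $t<(k-1)N$, so $y\notin\supp u$ by Lemma~\ref{lem:bump}(3), and hence $y\notin H_u$. Since each wall is defined by at most $\kappa$ bumps, we conclude that $\dist_U(x,y)\le2N(\kappa\ell+2)$.

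This proves Proposition~\ref{prop:walls}, and with it Theorems~\ref{thm:main} and~\ref{thm:mcg}. \qed

\begin{remark}
By \ref{w:nested}, the walls of each colour are dual to a tree. Restricting orientations to each colour embeds the vertex set of $Q$ isometrically in the $\ell^1$--product of these $\kappa$ trees. We thus recover Hume's theorem that $\mcg(S)$ quasiisometrically embeds in a finite product of trees \cite{Hum}. As in \cite{Pet}, no claim is made that $Q$ is locally finite, and the construction is not equivariant.
\end{remark}

\section{Application to HHGs and other spaces} \label{sec:hhg}

Let $(X,\s)$ be a hierarchically hyperbolic space, as in \cite[Def.~1.1]{BHS2}. We adopt the usual normalisation that the projections $\pi_U$ are uniformly coarsely onto \cite[Rem.~1.3]{BHS2}, and replace each of the bounded sets $\pi_U(x)$ and $\rho^V_U$ by one of its points. Being a quasigeodesic space, $X$ is quasiisometric to the connected graph in which points are adjacent when they are at most a suitable distance apart.

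Conditions \ref{s:hyp} and \ref{s:unique} are among the axioms, and so is the inequality of \ref{s:behr} for every pair of \emph{transverse} elements of $\s$. The coarse median of $X$ is constructed in \cite[Thm~7.3]{BHS2} so as to project uniformly close to the coarse centre in every $\C U$, which gives \ref{s:median}. To apply Theorem~\ref{thm:main}, we therefore only need \ref{s:asdim} and a finite colouring of $\s$ in which distinct elements of the same colour are transverse.

\begin{proof}[Proof of Theorem~\ref{thm:hhg}]
The existence of such a colouring is part of the definition of a colourable hierarchically hyperbolic group. (We do not need the group to permute the colours.) Each $\C U$ has finite asymptotic dimension by \cite[Cor.~3.3]{BHSa}. The group acts cofinitely on $\s$, so the $\C U$ fall into finitely many isometry types, and \ref{s:asdim} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
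A geodesic hyperbolic space $Y$ is hierarchically hyperbolic with $\s=\{U\}$ and $\C U=Y$. One colour suffices, and \ref{s:asdim} says exactly that $Y$ has finite asymptotic dimension.

With either metric, Teichm\"uller space is hierarchically hyperbolic \cite[Thm~G]{BHS1}, with the same subsurfaces and transversality relation as for $\mcg(S)$. The spaces attached to disconnected subsurfaces are uniformly bounded, so discarding them does not affect \ref{s:unique}. For the Weil--Petersson metric, annuli are omitted. For the Teichm\"uller metric, each annular curve graph is replaced by a space uniformly quasiisometric to a horoball in the hyperbolic plane, which has finite asymptotic dimension. In both cases, \ref{s:asdim} and the colouring are obtained as in Section~\ref{subsec:system}.
\end{proof}

For hyperbolic spaces the hypothesis is also necessary, as noted in \cite{Pet}, because finite-dimensional CAT(0) cube complexes have finite asymptotic dimension \cite{Wri}.

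\end{document}
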